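\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\md}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Sharp inequalities of higher order on H-type groups]{Sharp Hardy-Littlewood-Sobolev and Sobolev inequalities of higher order on H-type groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46E35; 35R03; 22E25}
\keywords{Hardy-Littlewood-Sobolev inequality; conformally invariant fractional powers; H-type group; best constant}

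\begin{abstract}
On every H-type group of dimension at most seven we prove the sharp Hardy-Littlewood-Sobolev inequality for all exponents $0<\lambda<Q$ and find all its extremals. This settles the range $\lambda<4$ on the first quaternionic Heisenberg group, and the whole range on a group which is not of Iwasawa type. On these groups the sharp Sobolev inequality for the conformally invariant powers $\cL_s$ follows for all $s$ for which $\cL_s$ is positive definite. On an arbitrary H-type group we extend the sharp inequalities from $s\le1$ to $s\le 21/20$ and classify the extremals. The full range in higher dimensions remains open.
\end{abstract}

\maketitle

\section{Introduction}

The Hardy-Littlewood-Sobolev inequality on $\R^N$ states that
\[
\left|\iint\frac{f(x)\overline{g(y)}}{|x-y|^{\lambda}}\md x\md y\right|\le C\|f\|_p\|g\|_p,\qquad 0<\lambda<N,\quad p=\frac{2N}{2N-\lambda}.
\]
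Lieb \cite{lieb} found the best constant by showing that $(1+|x|^2)^{-N/p}$ is an extremal, unique up to symmetries. The dual statement is the sharp Sobolev inequality for $(-\Delta)^s$, where $\lambda=N-2s$.

On the Heisenberg group $\mathbb H^n=\mathbb C^n\times\R$, with gauge $(|z|^4+t^2)^{1/4}$ and homogeneous dimension $Q=2n+2$, the case $\lambda=Q-2$ is due to Jerison and Lee \cite{jl}. The general case was solved in \cite{fl}.

\begin{theorem}[Frank-Lieb]\label{thFL}
Let $0<\lambda<Q$ and $p=\frac{2Q}{2Q-\lambda}$. Up to constant factors, translations and dilations, the only extremal pair for the Hardy-Littlewood-Sobolev inequality in $L^p(\mathbb H^n)$ is $f=g=((1+|z|^2)^2+t^2)^{-Q/(2p)}$.
\end{theorem}

Frank and Lieb proposed extending this to the H-type groups of Kaplan \cite{k}. We call that extension the Frank-Lieb conjecture. Writing $\lambda=Q-2s$, the following cases are known.

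Christ, Liu and Zhang \cite{clz1,clz2} treated the quaternionic Heisenberg groups for $\lambda\ge4$ and the octonionic one for $\lambda\ge12$. For smaller $\lambda$ the kernel is not positive definite, and they left the global problem open. These groups are of Iwasawa type \cite{cdkr}, so spherical harmonics are available. On a general H-type group the sharp constant was found by Q.~Yang \cite{qy} for $s=1$, and by Wang and Yang \cite{wy} for $0<s<1$. Recently Z.~Yang \cite{zy} classified the extremals for $s=1$. We know of no result with $s>1$ on a group that is not of Iwasawa type.

We now fix notation. An H-type group is $G=\R^{2n}\times\R^m$ with the law
\[
(z,w)\circ(z',w')=\big(z+z',\,w+w'+\tfrac12[z,z']\big),
\]
where the skew maps $J_w$ defined by $J_wz\cdot z'=w\cdot[z,z']$ satisfy $J_w^2=-|w|^2$. This forces $m\le 2n-1$. Put
\[
|(z,w)|=\Big(\frac{|z|^4}{16}+|w|^2\Big)^{1/4},\qquad Q=2n+2m,\qquad \rho=\frac Q2,
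\]
and
\[
A(z,w)=1+\frac{|z|^2}4,\qquad B(z,w)=A^2+|w|^2 .
\]
For $x=(a,\xi_0)\in(0,\infty)\times G$ let
\[
\Theta_x\xi=\delta_{a^{-1/2}}(\xi_0^{-1}\circ\xi),\qquad B_x=a\,B\circ\Theta_x,
\]
where $\delta_r(z,w)=(rz,r^2w)$. Finally, set $\Pi(\zeta)=\Gamma(\frac{n+1+\zeta}2)\Gamma(\frac{\rho+\zeta}2)$ and
\begin{equation}\label{kappa}
V=\int_GB^{-\rho}\md\xi=\frac{2^{1-m}\pi^{n+\frac{m+1}2}}{\Gamma(n+\frac{m+1}2)},\qquad
\kappa(\zeta)=2^{\rho-\zeta}\,\Gamma\Big(n+\frac{m+1}2\Big)\frac{\Gamma(\zeta)}{\Pi(\zeta)} .
\end{equation}

Our first result proves the conjecture in low dimensions.

\begin{theorem}\label{thA}
Let $\dim G=2n+m\le7$, $0<s<Q/2$ and $p=\frac{2Q}{Q+2s}$. Then for all $f,g\in L^p(G)$,
\begin{equation}\label{HLS}
\left|\iint_{G\times G}\frac{f(\xi)\overline{g(\eta)}}{|\eta^{-1}\circ\xi|^{Q-2s}}\md\xi\md\eta\right|\le\kappa(s)V^{1-\frac{2s}Q}\|f\|_p\|g\|_p .
\end{equation}
Nonzero $f,g$ give equality if and only if
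\begin{equation}\label{bubble}
f=c\,B_x^{-\frac{Q+2s}4},\qquad g=c'B_x^{-\frac{Q+2s}4}
\end{equation}
for some $x$ and some constants $c,c'$. For $s>Q/2$ and $f,g\ge0$ the reverse of \eqref{HLS} holds, with the same cases of equality.
\end{theorem}

Besides $\mathbb H^1,\mathbb H^2,\mathbb H^3$, the theorem covers two groups. The first is the quaternionic Heisenberg group with $(n,m)=(2,3)$ and $Q=10$, where $0<\lambda<4$ was open. The second has $(n,m)=(2,2)$ and $Q=8$. It is not of Iwasawa type, and there $0<\lambda<6$ was open. For the reversed inequality on $\R^N$ see \cite{dz}.

Our second result holds in every dimension.

\begin{theorem}\label{thB}
Let $G$ be any H-type group, $0<s\le\frac{21}{20}$ and $p=\frac{2Q}{Q+2s}$. Then \eqref{HLS} holds, and nonzero $f,g$ give equality if and only if they have the form \eqref{bubble}.
\end{theorem}

For $s\le1$ the inequality is that of \cite{wy,qy}. What Theorem \ref{thB} adds there is the classification of extremals for $s<1$.

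Let $\cL_s$ be the conformally invariant power of the sublaplacian (see Section 2.1). For $0<s<n+1$, let $W^{s,2}(G)$ be the completion of $C_0^\infty(G)$ in the norm $(\int\bar u\,\cL_su)^{1/2}$.

\begin{corollary}\label{coS}
Assume that $\dim G\le7$ and $0<s<n+1$, or that $G$ is arbitrary and $0<s\le\frac{21}{20}$. Then for $u\in W^{s,2}(G)$,
\begin{equation}\label{Sob}
\int_G\bar u\,\cL_su\md\xi\ge 4^s\frac{\Pi(s)}{\Pi(-s)}V^{\frac{2s}Q}\Big(\int_G|u|^{\frac{2Q}{Q-2s}}\md\xi\Big)^{\frac{Q-2s}Q},
\end{equation}
with equality if and only if $u=cB_x^{-(Q-2s)/4}$.
\end{corollary}

The range $s<n+1$ cannot be enlarged. If $n+1\le s<Q/2$, the multiplier \eqref{mult} of $\cL_s$ is zero or negative for some $k$, so \eqref{Sob} fails with any positive constant.

At the endpoint $s=Q/2$ we obtain a logarithmic inequality.

\begin{corollary}\label{coL}
If $\dim G\le7$ and $\mu,\nu$ are bounded probability densities with compact support, then
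\[
\iint\mu(\xi)\nu(\eta)\ln\frac1{|\eta^{-1}\circ\xi|^2}\md\xi\md\eta\le\frac1Q\int_G\big(\mu\ln(V\mu)+\nu\ln(V\nu)\big)\md\xi-\kappa'(\rho),
\]
and the additive constant is sharp.
\end{corollary}

The proof of \eqref{HLS} in Theorem \ref{thA} uses neither positive definiteness nor a second variation. We fix $|f|^p$ and $|g|^p$ and regard the ratio $F$ of the two sides of \eqref{HLS} as a holomorphic function of $s$. This is the familiar setting of Stein's interpolation theorem \cite{st} for the Knapp-Stein operators \cite{ks}. Unitarity gives $|F|\le1$ on the imaginary axis, and trivially $F(Q/2)=1$. The three lines lemma would lose the sharp constant. Instead, a contour integral shows that $(1-F(s))/s$ is nonincreasing.

The proof of Theorem \ref{thB} follows the scheme of \cite{fl,hw,qy,wy}. The error term in that scheme changes sign at $s=1$, and the new ingredient is an operator inequality that controls it.

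\begin{remark}
We do not prove the conjecture in general. It remains open for $\dim G\ge9$ and $s>\frac{21}{20}$, outside the cases in \cite{fl,clz1,clz2}. (There is no H-type group of dimension $8$.) Dimension enters the proof of Theorem \ref{thA} only through Lemma \ref{lmCM}, which is false when $\dim G\ge9$. The number $\frac{21}{20}$ is merely what our estimates give. For every $G$ and every $0<s<Q/2$, Proposition \ref{prGap} shows that the second variation at \eqref{bubble} has the sign predicted by the conjecture.
\end{remark}

Section 2 collects preliminaries. Section 3 contains the monotonicity formula. Theorem \ref{thB} is proved in Section 4, and Theorem \ref{thA} and the corollaries in Section 5.

\section{Notations and preliminaries}

\subsection{The operators $\cL_\zeta$}
Let $\cL$ be the sublaplacian. The joint spectral measure of $(\cL,(-\Delta_w)^{1/2})$ is carried by the points $(\ell,\tau)$ with $\tau>0$ and $\ell=(2k+n)\tau$, $k=0,1,\dots$. The operator $\cL_\zeta$ is defined by the multiplier
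\begin{equation}\label{mult}
M_\zeta=(2\tau)^\zeta\,\frac{\Gamma(k+\frac{n+1+\zeta}2)}{\Gamma(k+\frac{n+1-\zeta}2)} .
\end{equation}
For real $\gamma$ we have $|M_{i\gamma}|=1$, so $\cL_{i\gamma}$ is unitary. Stirling's formula gives
\begin{equation}\label{stir}
|M_\zeta|\le C(1+|\zeta|)^2\ell^{\re\zeta},\qquad|\re\zeta|\le\tfrac32 .
\end{equation}
For fixed real $s$ with $|s|<n+1$, $M_s$ is comparable to $\ell^s$. Hence, for $0<s<n+1$, $W^{s,2}(G)$ is the usual homogeneous Sobolev space and embeds in $L^{2Q/(Q-2s)}(G)$; see \cite{fo}. For $f\in L^{2Q/(Q+2s)}(G)$, the function $\cL_{-s}f\in W^{s,2}(G)$ represents the functional $u\mapsto\int u\bar f$.

Put
\[
N_\zeta=4^\zeta\frac{\Pi(\zeta)}{\Pi(-\zeta)},\qquad c_\zeta=\frac1{V\kappa(\zeta)N_\zeta}.
\]
We use two known formulas (see \cite[Theorem 3.7]{rt} and \cite[Lemma 2.2 and (5.2)]{wy}):
\begin{align}
\cL_{-s}f(\xi)&=c_s\int_G|\eta^{-1}\circ\xi|^{2s-Q}f(\eta)\md\eta,&&0<s<n+1,\label{green}\\
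\int_G|\eta^{-1}\circ\xi|^{2s-Q}B(\eta)^{-\frac{\rho+s}2}\md\eta&=V\kappa(s)B(\xi)^{-\frac{\rho-s}2},&&0<s<1.\label{EL}
\end{align}

\subsection{The normalized kernels}
Let $\md\sigma=V^{-1}B^{-\rho}\md\xi$. This is a probability measure, and we write $\langle h,k\rangle=\int hk\md\sigma$. For $\re\zeta>0$ define
\[
D(\xi,\eta)=\frac{|\eta^{-1}\circ\xi|^4}{B(\xi)B(\eta)},\qquad
T_\zeta h(\xi)=\frac1{\kappa(\zeta)}\int_GD(\xi,\eta)^{\frac{\zeta-\rho}2}h(\eta)\md\sigma(\eta).
\]
Write $o=(1,0)$, so that $B_o=B$. Differentiating in $x=(a,(z_0,w_0))$, with the variables ordered as $z_0,w_0,a$, we get the bounded map
\[
\omega:=-\nabla_x\ln B_x\big|_{x=o}=\frac1B\big((A-J_w)z,\ 2w,\ B-2A\big)\in\R^{2n+m+1}.
\]
Its components are, up to signs, the test functions used in \cite{qy,wy}.

\begin{lemma}\label{lmT}
We have $D\le1$. For $\re\zeta>0$,
\[
T_\zeta1=1,\qquad T_\zeta\omega=\theta(\zeta)\,\omega,\qquad\text{where }\theta(\zeta)=\frac{\rho-\zeta}{\rho+\zeta}.
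\]
\end{lemma}

\begin{proof}
For fixed $\xi$ the function $D(\xi,\cdot)$ is bounded. So \eqref{EL} extends by analytic continuation to $\re\zeta>0$, and this is $T_\zeta1=1$. Since $\kappa(s)\to0$ as $s\to+\infty$ and $D$ is continuous, it follows that $D\le1$. A change of variables shows that \eqref{EL} also holds with $B_x$ in place of $B$. Differentiating at $x=o$ gives $(\rho+\zeta)T_\zeta\omega=(\rho-\zeta)\omega$.
\end{proof}

In particular \eqref{bubble} gives equality in \eqref{HLS} for every $s>0$.

\begin{lemma}\label{lmAngle}
We have $|\omega|=1$ and $1-\omega(\xi)\cdot\omega(\eta)\le(2+2\sqrt5)\,D(\xi,\eta)^{1/2}$.
\end{lemma}

\begin{proof}
Let $\xi=(z,w)$ and $\eta=(z',w')$, and mark quantities at $\eta$ with a prime. Put
\[
r=\tfrac14|z-z'|^2=A+A'-2-\tfrac12z\cdot z',\qquad t=w-w'+\tfrac12[z,z'],
\]
so that $|\eta^{-1}\circ\xi|^4=r^2+|t|^2$. Expanding both sides, one finds
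\[
BB'(1-\omega\cdot\omega')=2r(AA'+w\cdot w')+2t\cdot(A'w-Aw')+E,
\]
where $E=(w\cdot w')(z\cdot z')-J_wz\cdot J_{w'}z'$. Taking $\xi=\eta$ gives $|\omega|=1$. Since
\[
(AA'+w\cdot w')^2+|A'w-Aw'|^2\le BB',
\]
the first two terms together are at most $2BB'D^{1/2}$.

Let $w''$ be the component of $w'$ orthogonal to $w$. Then $E=z\cdot J_wJ_{w''}z'$, and $J_wJ_{w''}$ is skew with norm $|w\wedge w'|$. Hence $|E|\le|w\wedge w'|\,|z\wedge z'|$. Now
\[
|w\wedge w'|\le\sqrt{|w||w'|}\,|w-w'|\le\sqrt{|w||w'|}\,\big(|t|+\tfrac12|z\wedge z'|\big).
\]
Also $|z\wedge z'|\le|z||z'|$, $|z\wedge z'|^2\le4r|z||z'|$ and $|w||z|^2\le4A|w|\le2B$. Therefore
\[
|E|\le\sqrt{|w||w'|}\,|z||z'|\,(|t|+2r)\le2\sqrt5\,BB'D^{1/2}.\qedhere
\]
\end{proof}

\subsection{Centering}
The next lemma is a case of \cite[Lemma 2.4]{zy}. We include a short proof.

\begin{lemma}\label{lmCenter}
Let $\pi$ be an absolutely continuous probability measure on $G$ and let $b_x=\ln(B_x/B)$. Then $x\mapsto\int b_x\md\pi$ attains its minimum.
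\end{lemma}

\begin{proof}
Each $b_x$ is bounded, locally uniformly in $x$, so the functional is continuous. Since $D(\Theta_x\xi,\Theta_x\eta)\le1$, we have
\[
b_x(\xi)+b_x(\eta)\ge\ln D(\xi,\eta).
\]
By Lemma \ref{lmT} and Chebyshev's inequality, $\sigma\{D(\cdot,\eta)<\delta\}\to0$ uniformly in $\eta$ as $\delta\to0$. So we can fix $\delta\in(0,1)$ with $\pi\{D(\cdot,\eta)<\delta\}\le\frac13$ for all $\eta$.

Let $M=-\inf b_x$. Then $M\ge0$, because $\int e^{-\rho b_x}\md\sigma=1$. Choose $\eta$ with $b_x(\eta)\le1-M$. Then $b_x\ge M-1+\ln\delta$ on $\{D(\cdot,\eta)\ge\delta\}$, and so
\[
\int b_x\md\pi\ge M/3-1+\ln\delta.
\]
Thus along a minimizing sequence $x_j=(a_j,\xi_j)$ the functions $b_{x_j}$ are uniformly bounded below. Suppose the sequence leaves every compact set. Then, along a subsequence,
\[
B_{x_j}(\xi)\ge\max\big(a_j,\ |\xi_j^{-1}\circ\xi|^4/a_j\big)\to\infty
\]
for all $\xi$ with at most one exception. This contradicts Fatou's lemma.
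\end{proof}

\section{Complex orders and a monotonicity formula}

\begin{lemma}\label{lmPhi}
Let $f,g$ be bounded with compact support. Let $\phi,\psi\ge0$ be bounded, and positive where $f\ne0$, respectively $g\neq0$. Then
\[
\Phi(\zeta)=\frac1{V\kappa(\zeta)}\iint(f\phi^\zeta)(\eta)\,(g\psi^\zeta)(\xi)\,|\eta^{-1}\circ\xi|^{2\zeta-Q}\md\xi\md\eta
\]
is holomorphic in $\re\zeta>0$ and extends continuously to $\re\zeta\ge0$. It has polynomial growth in each strip $0\le\re\zeta\le c$, and
\[
|\Phi(i\gamma)|\le\|f\|_{L^2(G)}\|g\|_{L^2(G)},\qquad\gamma\in\R .
\]
\end{lemma}

\begin{proof}
Holomorphy is clear. So is the growth bound for $\re\zeta\ge\frac12$, because by Stirling's formula $1/\kappa$ grows polynomially in the right half-plane.

For $0<\re\zeta\le\frac12$, analytic continuation of \eqref{green} gives
\[
\Phi(\zeta)=N_\zeta\int_Gg\psi^\zeta\,\cL_{-\zeta}(f\phi^\zeta)\md\xi .
\]
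In the closed strip, \eqref{stir} gives $|M_{-\zeta}|\le C(1+|\zeta|)^2(1+M_{-1/2})$. By \eqref{green} and Young's inequality, the quadratic form of $1+\cL_{-1/2}$ is bounded on $L^1\cap L^2$. The maps $\zeta\mapsto f\phi^\zeta$ and $\zeta\mapsto g\psi^\zeta$ are bounded and continuous from the closed strip into $L^1\cap L^2$, and $N_\zeta$ grows polynomially there. The growth bound follows, and so does continuity, by dominated convergence in the spectral integral. Finally, $|N_{i\gamma}|=1$ and $\cL_{i\gamma}$ is unitary.
\end{proof}

A first consequence is the exact spectral gap of $T_s$ on every H-type group. It was known for $s=1$ \cite{qy}, and for groups of Iwasawa type from the explicit eigenvalues \cite{fl,clz1,clz2}.

\begin{proposition}\label{prGap}
If $s>0$ and $\int h\md\sigma=0$, then $\|T_sh\|_{L^2(\sigma)}\le|\theta(s)|\,\|h\|_{L^2(\sigma)}$.
\end{proposition}

\begin{proof}
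By density, let $h,k$ be bounded with compact support and $\int h\md\sigma=0$. The function $\Phi(\zeta)=\langle k,T_\zeta h\rangle$ has the form in Lemma \ref{lmPhi}, with
\[
f=V^{-1/2}B^{-\rho/2}h,\qquad g=V^{-1/2}B^{-\rho/2}k,\qquad\phi=\psi=B^{-1/2}.
\]
Since $D\le1$, it has polynomial growth in the whole right half-plane. The kernel of $T_\rho$ is constant, so $\Phi(\rho)=0$. As $|\theta(i\gamma)|=1$, the Phragm\'en-Lindel\"of principle gives $|\Phi/\theta|\le\|h\|_{L^2(\sigma)}\|k\|_{L^2(\sigma)}$.
\end{proof}

For $0<s<s'$ put
\[
W(\zeta)=\frac1{(\zeta^2-s^2)(\zeta^2-s'^2)} .
\]
Note that $W>0$ on the imaginary axis.

\begin{lemma}\label{lmCM}
If $\dim G\le7$, there is a positive measure $\mathfrak m$ on $[0,\infty)$ such that
\[
\frac{W(\zeta)}{\kappa(\zeta)}=\int_{[0,\infty)}e^{-\zeta t}\md\mathfrak m(t),\qquad\re\zeta>s'.
\]
\end{lemma}

\begin{proof}
By the duplication formula, $1/\kappa(\zeta)$ is a positive multiple of
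\[
\frac{\Gamma(\frac{\zeta+n+1}2)\,\Gamma(\frac{\zeta+n+m}2)}{\Gamma(\frac\zeta2)\,\Gamma(\frac{\zeta+1}2)} .
\]
Let
\[
R_j(\zeta)=\frac{\Gamma(\frac{\zeta+j}2)}{\Gamma(\frac{\zeta+j+1}2)}=\frac2{\sqrt\pi}\int_0^\infty\frac{e^{-(\zeta+j)t}}{\sqrt{1-e^{-2t}}}\md t .
\]
There are five possible pairs $(n,m)$. Up to positive constants, $1/\kappa$ equals
\[
\begin{array}{ll}
(1,1):\ \zeta(\zeta+1)R_2,&(2,2):\ \zeta(\zeta+1)(\zeta+2),\\[2pt]
(2,1):\ \zeta(\zeta+1)(\zeta+2)R_3,\qquad&(2,3):\ \zeta(\zeta+1)(\zeta+2)(\zeta+3)R_3,\\[2pt]
(3,1):\ \zeta(\zeta+1)(\zeta+2)(\zeta+3)R_4 .
\end{array}
\]
In each case the polynomial factor $P$ has nonnegative coefficients and degree at most $4$. Hence for $|\zeta|>s'$,
\[
P(\zeta)W(\zeta)=\sum_{j\ge0}a_j\zeta^{-j},\qquad a_j\ge0.
\]
This is the Laplace transform of the positive measure $a_0\delta_0+\sum_{j\ge1}a_j\frac{t^{j-1}}{(j-1)!}\md t$. Multiplying by $R_j$ convolves it with another positive measure.
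\end{proof}

In general $1/\kappa(\zeta)$ grows like $\zeta^{\dim G/2}$ as $\zeta\to+\infty$, which is why the lemma fails for $\dim G\ge9$.

Given probability densities $\mu,\nu$ on $G$, define
\begin{align}
F(\zeta)&=\frac{V^{\frac{2\zeta}Q-1}}{\kappa(\zeta)}\iint\frac{\mu(\xi)^{\frac12+\frac\zeta Q}\,\nu(\eta)^{\frac12+\frac\zeta Q}}{|\eta^{-1}\circ\xi|^{Q-2\zeta}}\md\xi\md\eta\notag\\
&=\frac1{\kappa(\zeta)}\iint e^{(\zeta-\rho)Y(\xi,\eta)}\mu(\xi)\nu(\eta)\md\xi\md\eta,\label{F}
\end{align}
where
\[
Y(\xi,\eta)=2\ln|\eta^{-1}\circ\xi|+\tfrac1Q\ln\big(V^2\mu(\xi)\nu(\eta)\big).
\]
Thus $F(s)$ is the ratio of the two sides of \eqref{HLS} for $f=\mu^{1/p}$ and $g=\nu^{1/p}$. Since $\kappa(\rho)=1$, we always have $F(\rho)=1$.

\begin{theorem}\label{thMono}
Let $\dim G\le7$ and let $\mu,\nu$ be bounded with compact support. Then $|F(i\gamma)|\le1$, and for $0<s<s'$,
\begin{equation}\label{mono}
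\frac{1-F(s)}s-\frac{1-F(s')}{s'}\ge\frac{s'^2-s^2}\pi\int_\R\frac{1-\re F(i\gamma)}{(\gamma^2+s^2)(\gamma^2+s'^2)}\md\gamma\ge0 .
\end{equation}
\end{theorem}

\begin{proof}
Lemma \ref{lmPhi} applies to $F$, with $f=\nu^{1/2}$, $g=\mu^{1/2}$, $\phi=(V\nu)^{1/Q}$ and $\psi=(V\mu)^{1/Q}$. In particular $|F(i\gamma)|\le1$.

Fix $c>s'$ and $\delta>0$, and consider
\[
I=\frac1{2\pi i}\int_{\re\zeta=c}e^{\delta\zeta^2}W(\zeta)F(\zeta)\md\zeta .
\]
Insert \eqref{F} and Lemma \ref{lmCM}. The resulting multiple integral converges absolutely, and for real $y$,
\[
\frac1{2\pi i}\int_{\re\zeta=c}e^{\delta\zeta^2+y\zeta}\md\zeta=\frac{e^{-y^2/4\delta}}{\sqrt{4\pi\delta}} .
\]
Therefore
\[
I=\iint\int_{[0,\infty)}\frac{e^{-(Y-t)^2/4\delta}}{\sqrt{4\pi\delta}}\md\mathfrak m(t)\,e^{-\rho Y}\mu(\xi)\nu(\eta)\md\xi\md\eta\ge0 .
\]

Now move the contour to the imaginary axis. This is allowed by Lemma \ref{lmPhi}, since $e^{\delta\zeta^2}$ decays rapidly in vertical strips. We cross simple poles at $s$ and $s'$. Letting $\delta\to0$ and taking real parts gives
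\[
\frac1{2(s'^2-s^2)}\Big(\frac{F(s')}{s'}-\frac{F(s)}s\Big)+\frac1{2\pi}\int_\R W(i\gamma)\re F(i\gamma)\md\gamma\ge0 .
\]
Since $\int_\R W(i\gamma)\md\gamma=\frac{\pi}{ss'(s+s')}$, the left side vanishes when $F$ is replaced by $1$. Subtracting that identity gives \eqref{mono}.
\end{proof}

\section{Proof of Theorem \ref{thB}}

In this section $G$ is arbitrary, functions are real unless stated otherwise, and $\|\cdot\|_q$ is the norm of $L^q(\sigma)$. Put $p_s=\frac{2\rho}{\rho+s}=1+\theta(s)$. Under the substitution $f=B^{-(\rho+s)/2}h$, $g=B^{-(\rho+s)/2}k$, inequality \eqref{HLS} becomes
\[
|\langle k,T_sh\rangle|\le\|h\|_{p_s}\|k\|_{p_s}.
\]

For $0<s<n+1$ define, on $\mathcal H_s=B^{(\rho-s)/2}W^{s,2}(G)$,
\[
\cA_s[h]=\frac1{VN_s}\int_Gu\,\cL_su\md\xi,\qquad u=B^{-\frac{\rho-s}2}h .
\]
By Section 2.1, this is a closed form on $L^2(\sigma)$ with core $C_0^\infty(G)$. Moreover, $T_s$ maps $L^{p_s}(\sigma)$ boundedly into $\mathcal H_s$, and
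\begin{equation}\label{riesz}
\cA_s(T_sh,k)=\langle h,k\rangle,\qquad h\in L^{p_s}(\sigma),\ k\in\mathcal H_s .
\end{equation}
So $T_s$ is strictly positive definite and $\cA_s$ is the form of $T_s^{-1}$. The Schur test and $T_s1=1$ give $T_s\le1$, and hence $\cA_s[h]\ge\|h\|_2^2$.

For $h\in C_0^\infty(G)$ set
\begin{align*}
\cE_\zeta[h]&=\frac12\iint(h(\xi)-h(\eta))^2D^{\frac{\zeta-\rho}2}\md\sigma\md\sigma,\\
\widetilde\cE_\zeta[h]&=\frac12\iint(h(\xi)-h(\eta))^2\big(1-\omega(\xi)\cdot\omega(\eta)\big)D^{\frac{\zeta-\rho}2}\md\sigma\md\sigma .
\end{align*}
We have $(h(\xi)-h(\eta))^2\le C_hD^{1/2}$. By Lemmas \ref{lmT} and \ref{lmAngle}, $\cE_\zeta[h]$ is therefore holomorphic for $\re\zeta>-1$, and $\widetilde\cE_\zeta[h]$ for $\re\zeta>-2$.

For $0<s<1$, the next lemma is a version of the ground state representations in \cite{wy}.

\begin{lemma}\label{lmGS}
Let $h\in C_0^\infty(G)$. For $0<s<1$,
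\begin{equation}\label{gs1}
\langle h,T_sh\rangle=\|h\|_2^2-\frac{\cE_s[h]}{\kappa(s)},\qquad\cA_s[h]=\|h\|_2^2+\frac{\cE_{-s}[h]}{|\kappa(-s)|}.
\end{equation}
For $0<s<\frac32$,
\begin{equation}\label{gs2}
\sum_j\cA_s[\omega_jh]=\cA_s[h]+\frac{2s}{\rho-s}\|h\|_2^2+\frac{\widetilde\cE_{-s}[h]}{\kappa(-s)} .
\end{equation}
\end{lemma}

\begin{proof}
Put $h_\zeta=B^{-(\rho+\zeta)/2}h$ and $t_\zeta[h]=V^{-1}N_\zeta\int h_\zeta\,\cL_{-\zeta}h_\zeta\md\xi$. By \eqref{stir}, this is holomorphic for $|\re\zeta|<\frac32$. It equals $\langle h,T_\zeta h\rangle$ when $\re\zeta>0$, and $t_{-s}[h]=\cA_s[h]$.

For $\re\zeta>0$, expanding the squares and using Lemma \ref{lmT} gives
\begin{align*}
t_\zeta[h]&=\|h\|_2^2-\frac{\cE_\zeta[h]}{\kappa(\zeta)},\\
\sum_jt_\zeta[\omega_jh]&=t_\zeta[h]-(1-\theta(\zeta))\|h\|_2^2+\frac{\widetilde\cE_\zeta[h]}{\kappa(\zeta)} .
\end{align*}
Continue these identities analytically to $\zeta=-s$, and note that $\kappa(-s)<0$ for $0<s<1$.
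\end{proof}

The last term in \eqref{gs2} is nonpositive for $s\le1$ and nonnegative for $s>1$. To control it we compare different orders. The operators $T_s$ are not known to commute, so we use a positivity argument.

\begin{lemma}\label{lmOrder}
If $\frac12\le s<n+1$, then $T_s\le T_{1/2}$ on $L^2(\sigma)$. Consequently $\cA_{1/2}[h]\le\cA_s[h]$ for $h\in\mathcal H_s$.
\end{lemma}

\begin{proof}
By \eqref{gs1}, $\cA_{1/2}-\|\cdot\|_2^2$ is the closure of a Markovian form, hence a Dirichlet form \cite[Theorem 3.1.1]{fot}. Its semigroup $P_t$ is symmetric and positivity preserving, $P_t1=1$, and $T_{1/2}=\int_0^\infty e^{-r}P_r\md r$. Thus
\[
(1-e^{-t}P_t)T_{1/2}=\int_0^te^{-r}P_r\md r
\]
preserves positivity. The function $k_\eta=D(\cdot,\eta)^{(1/2-\rho)/2}$ depends continuously on $\eta$ in $L^1(\sigma)$, so this means that $P_tk_\eta\le e^tk_\eta$.

The kernel of $T_s$ is $k_\eta^\vartheta/\kappa(s)$, where $\vartheta=\frac{\rho-s}{\rho-1/2}\in(0,1]$. By Jensen's inequality,
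\[
P_t(k_\eta^\vartheta)\le(P_tk_\eta)^\vartheta\le e^tk_\eta^\vartheta .
\]
So $(1-e^{-t}P_t)T_s$ preserves positivity. Both it and its adjoint send $1$ to $1-e^{-t}$, so its norm on $L^2(\sigma)$ is at most $t$. Dividing by $t$ and letting $t\to0$, we find that $K=T_{1/2}^{-1}T_s$ is a contraction. Hence
\[
T_s^2=T_{1/2}KK^*T_{1/2}\le T_{1/2}^2 .
\]
The square root is operator monotone, so $T_s\le T_{1/2}$. Taking inverses gives the last claim.
\end{proof}

\begin{lemma}\label{lmKey}
Let $0<s\le\frac{21}{20}$ and $\theta=\theta(s)$. For $h\in C_0^\infty(G)$,
\begin{equation}\label{key}
\sum_j\cA_s[\omega_jh]\le\frac1\theta\cA_s[h]-\frac{1-\theta}{10\,\theta}\big(\cA_s[h]-\|h\|_2^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $X=\cA_s[h]-\|h\|_2^2\ge0$. Since $\frac{2s}{\rho-s}=\frac{1-\theta}\theta$, by \eqref{gs2} it suffices to prove
\begin{equation}\label{key2}
\frac{\widetilde\cE_{-s}[h]}{\kappa(-s)}\le\frac9{10}\cdot\frac{2s}{\rho-s}\,X .
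\end{equation}
This is trivial for $s\le1$. So let $s=1+\varepsilon$ with $0<\varepsilon\le\frac1{20}$.

By \eqref{gs1}, Lemma \ref{lmOrder} and the inequality $1-T_{1/2}\le T_{1/2}^{-1}-1$, we have $\cE_{\pm1/2}[h]\le|\kappa(\pm\frac12)|X$. Lemma \ref{lmAngle} and H\"older's inequality then give
\[
\widetilde\cE_{-s}[h]\le(2+2\sqrt5)\,\cE_{-\varepsilon}[h]\le(2+2\sqrt5)\,|\kappa(-\tfrac12)|^{\frac12+\varepsilon}\kappa(\tfrac12)^{\frac12-\varepsilon}X .
\]
The function $\Pi$ is log-convex, and $\Gamma(-s)=\frac{\Gamma(1-\varepsilon)}{s\varepsilon}\ge\frac1{s\varepsilon}$. So \eqref{kappa} yields
\[
\frac{|\kappa(-\frac12)|^{\frac12+\varepsilon}\kappa(\frac12)^{\frac12-\varepsilon}}{\kappa(-s)}\le2^\varepsilon\sqrt{\frac\pi2}\;s\varepsilon\,\frac{\Pi(-s)}{\Pi(-\varepsilon)} .
\]
Log-convexity also gives $\Gamma(y)/\Gamma(y+\frac12)\le\sqrt{y+1/2}\,/y$ for $y>0$. Since $\rho\le3n-1$, we have $(n+1)\rho\le4n^2$, and therefore
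\[
\frac{\Pi(-s)}{\Pi(-\varepsilon)}\le\frac2{\rho-s}\cdot\frac{\sqrt{(n+1)\rho}}{n-\varepsilon}\le\frac2{\rho-s}\cdot\frac2{1-\varepsilon}.
\]
Thus \eqref{key2} holds with $\frac9{10}$ replaced by
\[
(2+2\sqrt5)\sqrt{2\pi}\,\frac{2^\varepsilon\varepsilon}{1-\varepsilon}<0.89 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lmDual}
Let $0<s\le\frac{21}{20}$, $\theta=\theta(s)$ and $c=\theta(1-\theta)^2/10$. For $h\in L^{p_s}(\sigma)$ with mean $\bar h=\int h\md\sigma$,
\[
\sum_j\langle\omega_jh,T_s(\omega_jh)\rangle\ge\theta\langle h,T_sh\rangle+c\big(\langle h,T_sh\rangle-\bar h^2\big).
\]
\end{lemma}

\begin{proof}
By \eqref{riesz}, for $k\in C_0^\infty(G)$,
\[
\langle\omega_jh,T_s(\omega_jh)\rangle\ge2\langle\omega_jh,\omega_jk\rangle-\cA_s[\omega_jk].
\]
Sum over $j$, use $|\omega|=1$ and \eqref{key}, and let $k\to\theta T_sh$ in $\mathcal H_s$. This bounds the sum from below by
\[
\theta\langle h,T_sh\rangle+\frac{\theta(1-\theta)}{10}\big(\langle h,T_sh\rangle-\|T_sh\|_2^2\big).
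\]
By Proposition \ref{prGap}, $0\le T_s\le\theta$ on functions of mean zero. So the last bracket is at least $(1-\theta)(\langle h,T_sh\rangle-\bar h^2)$. This holds first for $h\in L^2(\sigma)$, and then in general by continuity.
\end{proof}

We now conclude as in \cite{fl,hw}.

\medskip
\noindent\textbf{Proof of Theorem \ref{thB}.}
For $p_s\le p<2$ let $\Lambda_p=\sup\{\langle h,T_sh\rangle:\|h\|_p=1\}$.

\emph{Step 1: centered maximizers.} Suppose that $h\ge0$ attains $\Lambda_p$, with $\|h\|_p=1$ and $\int\omega h^p\md\sigma=0$. Then
\[
\|h(1+t\omega_j)\|_p^2=1+(p-1)t^2\int\omega_j^2h^p\md\sigma+o(t^2).
\]
Comparing $h$ with $h(1+t\omega_j)$ and summing over $j$ gives $\sum_j\langle\omega_jh,T_s(\omega_jh)\rangle\le(p-1)\Lambda_p$. By Lemma \ref{lmDual},
\begin{equation}\label{second}
c\,(\Lambda_p-\bar h^2)\le(p-p_s)\Lambda_p,\qquad 0\le\bar h\le1 .
\end{equation}

To center a function, define $h^x$ by $h^x\circ\Theta_x=h\,(B_x/B)^{(\rho+s)/2}$. A change of variables gives
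\begin{equation}\label{inv}
\langle h^x,T_sh^x\rangle=\langle h,T_sh\rangle,\qquad\|h^x\|_p^p=\int h^p\Big(\frac{B_x}B\Big)^{\rho(p/p_s-1)}\md\sigma .
\end{equation}

\emph{Step 2: the inequality.} Let $p>p_s$, with conjugate exponent $p'$. By Lemma \ref{lmT}, the rows and columns of the kernel of $T_s$ are uniformly bounded in $L^r(\sigma)$ for some $r>p'/2$. By Young's inequality, $T_s:L^p\to L^{p'}$ is a norm limit of operators with bounded kernels, hence compact. So $\Lambda_p$ is attained at some $h\ge0$.

By \eqref{inv}, $x=o$ minimizes $\|h^x\|_p$. Differentiating gives $\int\omega h^p\md\sigma=0$. So \eqref{second} applies and shows that $\limsup_{p\downarrow p_s}\Lambda_p\le1$. Hence $\langle h,T_sh\rangle\le\|h\|_{p_s}^2$ for bounded $h$, and then for all $h$. For complex $h,k$, positive definiteness gives
\begin{equation}\label{CS}
\begin{split}
|\langle k,T_sh\rangle|&\le\langle|k|,T_s|h|\rangle\\
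&\le\langle|k|,T_s|k|\rangle^{1/2}\langle|h|,T_s|h|\rangle^{1/2}\le\|k\|_{p_s}\|h\|_{p_s}.
\end{split}
\end{equation}

\emph{Step 3: equality.} Let $h\ge0$ attain $\Lambda_{p_s}=1$, with $\|h\|_{p_s}=1$. Let $x$ be given by Lemma \ref{lmCenter} for $\md\pi=h^{p_s}\md\sigma$. By \eqref{inv}, $h^x$ is again a maximizer.

The maps $\Theta_y$ form a group, and $b_y\circ\Theta_x=b_{y'}-b_x$ when $\Theta_{y'}=\Theta_y\Theta_x$. So $y=o$ minimizes $\int b_y\,(h^x)^{p_s}\md\sigma$, and $h^x$ is centered. Now \eqref{second} gives $\int h^x\md\sigma=1=\|h^x\|_{p_s}$, whence $h^x=1$. That is, $h=(B_x/B)^{-(\rho+s)/2}$.

Finally, suppose equality holds throughout \eqref{CS}. Then $|h|$ and $|k|$ are proportional maximizers, and in particular positive everywhere. Equality in the first step then forces $h$ and $k$ to have constant phases. This is \eqref{bubble}.\qed

\section{Proof of Theorem \ref{thA} and the corollaries}

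\noindent\textbf{Proof of Theorem \ref{thA}.}
Let $\mu,\nu$ be arbitrary probability densities. Apply Theorem \ref{thMono} to the normalized truncations of $\mu$ and $\nu$, that is, to multiples of $\min(\mu,j)\mathbf 1_{\{|\xi|\le j\}}$ and $\min(\nu,j)\mathbf 1_{\{|\xi|\le j\}}$. The normalizing constants tend to $1$. So by monotone convergence the corresponding values $F_j(s)$ tend to $F(s)\in(0,\infty]$ for each $s>0$. It follows that
\[
s\longmapsto\frac{1-F(s)}s\in[-\infty,\infty)
\]
is nonincreasing on $(0,\infty)$. It vanishes at $s=\rho$. Hence $F(s)\le1$ for $s<\rho$, and $F(s)\ge1$ for $s>\rho$. Taking $\mu$ and $\nu$ proportional to $|f|^p$ and $|g|^p$ gives \eqref{HLS} and its reverse.

Suppose now that $F(s)=1$ for some $s\ne\rho$. By monotonicity, $F=1$ on the interval between $s$ and $\rho$. By \eqref{F}, $\kappa F$ is a two-sided Laplace transform which is finite on $(0,\max(s,\rho))$. So $F$ is real analytic there, and thus identically $1$.

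In particular $F(\frac12)=1$. Theorem \ref{thB} with $s=\frac12$ now gives $\mu=\nu=V^{-1}B_x^{-\rho}$ for some $x$. For complex $f,g$, equality in \eqref{HLS} also forces constant phases. The converse was noted after Lemma \ref{lmT}.\qed

\medskip
\noindent\textbf{Proof of Corollary \ref{coS}.}
Put $S=N_sV^{2s/Q}$. By \eqref{green}, inequality \eqref{HLS} gives $\int\bar f\,\cL_{-s}f\le S^{-1}\|f\|_p^2$, with $p=\frac{2Q}{Q+2s}$ and norms taken on $G$. For $u\in W^{s,2}(G)$ take $f=|u|^{p'-2}u$. By the Cauchy-Schwarz inequality,
\[
\|u\|_{p'}\|f\|_p=\int_Gu\bar f\md\xi\le\Big(\int_G\bar u\,\cL_su\Big)^{1/2}\Big(\int_G\bar f\,\cL_{-s}f\Big)^{1/2}\le S^{-1/2}\Big(\int_G\bar u\,\cL_su\Big)^{1/2}\|f\|_p .
\]
This is \eqref{Sob}. Equality forces $f$ to have the form \eqref{bubble}, that is, $u=cB_x^{-(Q-2s)/4}$. Conversely, such a $u$ is a multiple of $\cL_{-s}f$ by Lemma \ref{lmT}, so it belongs to $W^{s,2}(G)$ and gives equality in both steps.\qed

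\medskip
\noindent\textbf{Proof of Corollary \ref{coL}.}
We have $F\le1=F(\rho)$ to the left of $\rho$, so $F'(\rho)\ge0$. By \eqref{F} this means $\iint Y\mu\nu\ge\kappa'(\rho)$, which is the stated inequality. For $\mu=\nu=V^{-1}B^{-\rho}$ we have $Y=\frac12\ln D$, and $\iint Y\mu\nu=\kappa'(\rho)$ by Lemma \ref{lmT}. Truncating this density and using dominated convergence proves sharpness.\qed

\begin{thebibliography}{99}

\bibitem{clz1} M. Christ, H. Liu, A. Zhang, Sharp Hardy-Littlewood-Sobolev inequalities on quaternionic Heisenberg groups, Nonlinear Anal. 130 (2016), 361--395.

\bibitem{clz2} M. Christ, H. Liu, A. Zhang, Sharp Hardy-Littlewood-Sobolev inequalities on the octonionic Heisenberg group, Calc. Var. Partial Differential Equations 55 (2016); arXiv:1407.3419.

\bibitem{cdkr} M. Cowling, A. H. Dooley, A. Kor\'anyi, F. Ricci, H-type groups and Iwasawa decompositions, Adv. Math. 87 (1991), 1--41.

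\bibitem{dz} J. Dou, M. Zhu, Reversed Hardy-Littlewood-Sobolev inequality, Int. Math. Res. Not. 2015, 9696--9726.

\bibitem{fo} G. B. Folland, Subelliptic estimates and function spaces on nilpotent Lie groups, Ark. Mat. 13 (1975), 161--207.

\bibitem{fl} R. L. Frank, E. H. Lieb, Sharp constants in several inequalities on the Heisenberg group, Ann. of Math. 176 (2012), 349--381.

\bibitem{fot} M. Fukushima, Y. Oshima, M. Takeda, Dirichlet Forms and Symmetric Markov Processes, 2nd ed., de Gruyter, 2011.

\bibitem{hw} F. Hang, X. Wang, A simpler proof of Frank and Lieb's sharp inequality on the Heisenberg group, arXiv:2211.10301.

\bibitem{jl} D. Jerison, J. M. Lee, Extremals for the Sobolev inequality on the Heisenberg group and the CR Yamabe problem, J. Amer. Math. Soc. 1 (1988), 1--13.

\bibitem{k} A. Kaplan, Fundamental solutions for a class of hypoelliptic PDE generated by composition of quadratic forms, Trans. Amer. Math. Soc. 258 (1980), 147--153.

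\bibitem{ks} A. W. Knapp, E. M. Stein, Intertwining operators for semisimple groups, Ann. of Math. 93 (1971), 489--578.

\bibitem{lieb} E. H. Lieb, Sharp constants in the Hardy-Littlewood-Sobolev and related inequalities, Ann. of Math. 118 (1983), 349--374.

\bibitem{rt} L. Roncal, S. Thangavelu, An extension problem and trace Hardy inequality for the sublaplacian on H-type groups, Int. Math. Res. Not. 2020, 4238--4294.

\bibitem{st} E. M. Stein, Interpolation of linear operators, Trans. Amer. Math. Soc. 83 (1956), 482--492.

\bibitem{wy} Y. Wang, Q. Yang, Sharp fractional Sobolev and related inequalities on H-type groups, arXiv:2406.16278.

\bibitem{qy} Q. Yang, The optimal constant in the $L^2$ Folland-Stein inequality on the H-type group, arXiv:2301.03332.

\bibitem{zy} Z. Yang, Extremals and stability for the Folland-Stein inequality on H-type groups, arXiv:2609.30531.

\end{thebibliography}

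\end{document}
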